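\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Monotonic diffusion on unitary groups]{Monotonic diffusion on unitary groups and Hankel determinants of theta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n(g;t)$ be the heat kernel of the unitary group $U(n)$ with its standard metric. We prove that $H_n(g;t)/H_n(I;t)$ is strictly increasing in $t$ for every $n$ and every $g\neq I$. This settles, for the unitary groups, the problem of monotonic diffusion which goes back to Peres and Price. We also prove that $H_n(g;t)/H_n(-I;t)$ is strictly decreasing for $g\neq -I$, so that $-I$ is the coldest point at all times. A quadratic identity among the heat kernels of $U(n-2)$, $U(n)$ and $U(n+2)$ reduces the problem to scalar matrices, and there it is solved by a comparison theorem for the zeros of Hankel determinants of theta-functions. The latter theorem further shows that the winding number of a Brownian loop in $U(n)$ increases with $n$ and $t$ in the convex order.
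\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathbb{N}=\{1,2,\ldots\}$ and $\mathbb{N}_0=\mathbb{N}\cup\{0\}$, the symbols $\mathbb{Z}$, $\mathbb{R}$, $\mathbb{C}$ have their usual meaning, and $i=\sqrt{-1}$. We write $I$ for the identity matrix.

Let $n\in\mathbb{N}$. We give $U(n)$ the bi-invariant metric defined by $\langle X,Y\rangle=-\tr(XY)$ on its Lie algebra. The irreducible characters $\chi_\lambda$ of $U(n)$ are indexed by
$$
P_+=\{\lambda\in\mathbb{Z}^n \mid \lambda_1\geq\cdots\geq\lambda_n\}.
$$
Put $\rho=(\frac{n-1}{2},\frac{n-3}{2},\ldots,-\frac{n-1}{2})$, $d_\lambda=\chi_\lambda(I)$ and
$$
c_\lambda=|\lambda+\rho|^2-|\rho|^2=|\lambda|^2+\sum_{j<k}(\lambda_j-\lambda_k).
$$
The heat kernel of $U(n)$, taken with respect to the Haar probability measure, is
\begin{equation}\label{def-H}
H_n(g;t)=\sum_{\lambda\in P_+}d_\lambda e^{-tc_\lambda}\chi_\lambda(g)\qquad(g\in U(n),\ t>0).
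\end{equation}
Like the heat kernel of any compact connected Riemannian manifold, it is smooth and strictly positive (see \cite{Gr}).

A graph or a manifold with heat kernel $H(x,y;t)$ is said to have \emph{monotonic diffusion} if $H(x,y;t)/H(x,x;t)$ is non-decreasing in $t$ for all $x$ and $y$. In 2013 Peres asked whether every vertex-transitive graph has this property, and Price asked the same for flat tori (see \cite{RS}, \cite{Pr}). Regev and Shinkar \cite{RS} found a Cayley graph on which it fails, and an argument of Cheeger \cite[Appendix A]{Pr} shows that it fails on some compact manifolds.

In the positive direction, Regev and Stephens-Davidowitz \cite{RSD} proved monotonic diffusion for flat tori, by means of the inequality
\begin{equation}\label{RSD}
H(x)^2H(y)^2\leq H(x+y)H(x-y)H(0)^2
\end{equation}
for $H(x)=H(0,x;t)$. Price \cite{Pr} deduced from their work the case of abelian Cayley graphs. Some families of distance-regular graphs were treated by Kubo and Namba \cite{KN} and by Liu and Zhang \cite{LZ}. (The monotonicity of heat kernels in the space variable, studied in \cite{ACMM} and \cite{BM}, is a different question.)

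Which curved spaces have monotonic diffusion? Price raised this problem in \cite[Section 5]{Pr}. He formulated an analogue of \eqref{RSD} on Riemannian symmetric spaces, showed that it would imply monotonic diffusion, and, after numerical tests on the $2$-sphere and the projective plane, suggested that it might hold on all symmetric spaces of compact type. However, the proof of \eqref{RSD} rests on the substitution $(x,y)\mapsto(x+y,x-y)$, which requires a commutative group. We have found no result in the literature on this problem for $U(n)$ with $n\geq2$.

The aim of this paper is to prove monotonic diffusion for $U(n)$, for all $n$, together with a companion inequality at $-I$. Our argument does not pass through \eqref{RSD}. It neither proves Price's analogue of that inequality nor covers $SU(n)$.

We study the function $\partial_t\log H_n(g;t)$ in two steps. (i) Its extreme values can be attained only at scalar matrices. This follows from an identity whose sign is governed by the positivity of $H_{n-2}$, $H_n$ and $H_{n+2}$. (ii) On the scalar matrices $e^{iy}I$ it increases for $0\leq y\leq\pi$. This depends on the position of the zeros of certain Hankel determinants, which we control by a maximum principle applied to all ranks simultaneously. The precise statements are given in the next section.

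The same Hankel determinants, at imaginary arguments, are partition functions of non-intersecting Brownian motions on a circle and of two-dimensional Yang--Mills theory on a sphere (Forrester, Majumdar and Schehr \cite{FMS}, Liechty and Wang \cite{LW}). Those papers are concerned with the limit $n\to\infty$, in which a phase transition occurs at $2nt=\pi^2$. Our inequalities hold for each $n$ and each $t$.

\section{Basic formulas and main theorems}\label{sec2}

We usually omit $t$ from the notation, and a prime denotes the derivative in the space variable. For $\varepsilon\in\mathbb{Z}$ let
$$
\theta_\varepsilon(y)=\sum_{h\in\mathbb{Z}+\varepsilon/2}e^{-th^2+ihy}\qquad(y\in\mathbb{C}).
$$
This function depends only on $\varepsilon$ modulo $2$. It is even, it is real on $\mathbb{R}$, and it satisfies $\theta_\varepsilon(y+2\pi)=(-1)^\varepsilon\theta_\varepsilon(y)$ and $\partial_t\theta_\varepsilon=\theta_\varepsilon''$.

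We regard a class function on $U(n)$ also as a symmetric function of $\bx=(x_1,\ldots,x_n)\in\mathbb{R}^n$, where the $e^{ix_j}$ are the eigenvalues. Put
$$
N_n=\prod_{j=1}^{n-1}j!,\qquad
K_n(\bx)=N_ne^{-t|\rho|^2}H_n(\bx),\qquad
\delta(\bx)=\prod_{j<k}2\sin\frac{x_j-x_k}{2},
$$
and $K_0=1$. Then $K_n>0$ everywhere. The following formula is classical (compare \cite{HW}, \cite{LW}); we include its short proof.

\begin{lemma}\label{lem-det}
We have
$\det\bigl(\theta_{n-1}^{(k-1)}(x_j)\bigr)_{1\leq j,k\leq n}=K_n(\bx)\delta(\bx)$.
\end{lemma}

\begin{proof}
Let $V(h)=\prod_{j<k}(h_j-h_k)$. With $h=\lambda+\rho$, Weyl's formulas read $d_\lambda=V(h)/N_n$ and
$$
i^{n(n-1)/2}\delta(\bx)\chi_\lambda(\bx)=\sum_{w\in\mathfrak{S}_n}\mathrm{sgn}(w)e^{i\langle wh,\bx\rangle}.
$$
Since $V$ is alternating, the double sum over $\lambda$ and $w$ unfolds to a sum over $(\mathbb{Z}+\frac{n-1}{2})^n$, and we obtain
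$$
K_n(\bx)\delta(\bx)=\sum_{h\in(\mathbb{Z}+\frac{n-1}{2})^n}\ \prod_{j<k}(ih_k-ih_j)\,e^{-t|h|^2+i\langle h,\bx\rangle}.
$$
The product is the Vandermonde determinant $\det((ih_j)^{k-1})$. Summing row by row gives the assertion.
\end{proof}

Now we state the main result. Put
$$
p_n(g)=p_n(g;t)=\frac{\partial}{\partial t}\log H_n(g;t).
$$

\begin{theorem}\label{thm-main}
For all $n\in\mathbb{N}$, $t>0$ and $g\in U(n)\setminus\{I,-I\}$, we have
\begin{equation}\label{main}
p_n(I;t)<p_n(g;t)<p_n(-I;t).
\end{equation}
Hence $H_n(g;t)/H_n(I;t)$ is strictly increasing in $t$ for $g\neq I$, and $H_n(g;t)/H_n(-I;t)$ is strictly decreasing in $t$ for $g\neq-I$. In particular $U(n)$ has monotonic diffusion.
\end{theorem}

The second ratio tends to $1$ as $t\to\infty$, so it is always greater than $1$. This gives the following

\begin{corollary}
For every $t>0$, the function $H_n(\,\cdot\,;t)$ attains its minimum at $-I$ and nowhere else.
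\end{corollary}

Theorem \ref{thm-main} is a consequence of two other theorems. The first one concerns matrices with two distinct eigenvalues $e^{ia}$ and $e^{ib}$.

\begin{theorem}\label{thm-crit}
Let $n\geq2$, $\bx\in\mathbb{R}^{n-2}$ and $a,b\in\mathbb{R}$. Assume that $\partial_a p_n(\bx,a,b)=0$. Then
\begin{multline}\label{crit}
\bigl(p_n(\bx,a,a)-p_n(\bx,a,b)\bigr)\bigl(p_n(\bx,b,b)-p_n(\bx,a,b)\bigr)\\
=-16\sin^4\Bigl(\frac{a-b}{2}\Bigr)\,
\frac{K_{n+2}(\bx,a,a,b,b)\,K_{n-2}(\bx)}{K_n(\bx,a,a)\,K_n(\bx,b,b)}.
\end{multline}
\end{theorem}

If $e^{ia}\neq e^{ib}$, the right-hand side is negative, so $p_n(\bx,a,b)$ lies strictly between two other values of $p_n$. To deal with scalar matrices we need some more notation.

\begin{definition}
For $n\in\mathbb{N}$ and $\varepsilon\in\mathbb{Z}$ let
$$
W_n^\varepsilon(y)=(-1)^{n(n-1)/2}\det\bigl(\theta_\varepsilon^{(j+k-2)}(y)\bigr)_{1\leq j,k\leq n},
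$$
and let $W_0^\varepsilon=1$. We put $A_n=W_n^{n-1}$ and $B_n=W_n^{n}$.
\end{definition}

The Cauchy--Binet formula gives
\begin{equation}\label{CB}
W_n^\varepsilon(y)=\sum_{\substack{h_1>\cdots>h_n\\ h_j\in\mathbb{Z}+\varepsilon/2}}\ \prod_{j<k}(h_j-h_k)^2\,e^{-t|h|^2+iy(h_1+\cdots+h_n)}.
\end{equation}
Comparing this with \eqref{def-H}, we find that
\begin{equation}\label{A-H}
A_n(y)=N_n^2e^{-t|\rho|^2}H_n(e^{iy}I;t)>0\qquad(y\in\mathbb{R}).
\end{equation}
In contrast, $B_n$ has $n$ simple real zeros modulo $2\pi$ (Proposition \ref{prop-zeros} below). For $c\in\{0,\pi\}$ let
$$
0<s^c_{n,1}(t)<s^c_{n,2}(t)<\cdots
$$
be all the positive zeros of $s\mapsto B_n(c+s)$. The second theorem compares these zeros for different ranks and times.

\begin{theorem}\label{thm-zeros}
Let $c\in\{0,\pi\}$ and $l\in\mathbb{N}_0$, where $l$ is even if $c=\pi$. Let $0<t\leq T$, and assume that $l>0$ or $t<T$. Then
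$$
\frac{s^c_{n+l,j}(T)}{T}<\frac{s^c_{n,j}(t)}{t}\qquad(n,j\in\mathbb{N}).
$$
\end{theorem}

In Section \ref{sec3} we prove the basic properties of $A_n$ and $B_n$. In Section \ref{sec4} we deduce Theorem \ref{thm-main} from Theorems \ref{thm-crit} and \ref{thm-zeros}. Section \ref{sec5} contains the application to winding numbers, and Section \ref{sec6} some examples. Theorems \ref{thm-crit} and \ref{thm-zeros} are proved in Sections \ref{sec7} and \ref{sec8}, which use only Sections \ref{sec2} and \ref{sec3}.

\section{Hankel determinants of theta-functions}\label{sec3}

We start from two bilinear identities. The first is the Toda equation, and both are standard for Hankel determinants.

\begin{lemma}\label{lem-toda}
For $n\in\mathbb{N}$ we have
\begin{align}
A_{n+1}A_{n-1}&=(B_n')^2-B_nB_n'',\label{toda1}\\
A_n^2\,\partial_y\partial_t\log A_n&=B_{n+1}B_{n-1}'-B_{n+1}'B_{n-1}.\label{toda2}
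\end{align}
\end{lemma}

\begin{proof}
We use Jacobi's identity for Wronskians,
\begin{equation}\label{jacobi}
\Wr\bigl(\Wr(F,f),\Wr(F,g)\bigr)=\Wr(F)\Wr(F,f,g),
\end{equation}
where $F$ is a finite list of functions. Fix $\varepsilon$, and let an integer $k$ in such a list stand for $\theta_\varepsilon^{(k)}$. Put $\tau_n=\Wr(0,\ldots,n-1)$ and $\tau_0=1$. Differentiating column by column, we get $\tau_n'=\Wr(0,\ldots,n-2,n)$ and $\partial_t\tau_n=X-Y$, where
$$
X=\Wr(0,\ldots,n-2,n+1),\qquad Y=\Wr(0,\ldots,n-3,n-1,n),
$$
and $Y=0$ if $n=1$. Apply \eqref{jacobi} with $F=(0,\ldots,n-2)$, $f=n-1$, and $g=n$ or $n+1$. The result is
$$
\Wr(\tau_n,\tau_n')=\tau_{n-1}\tau_{n+1},\qquad \Wr(\tau_n,X)=\tau_{n-1}\tau_{n+1}'.
$$
For $n\geq2$ take next $F=(0,\ldots,n-3,n-1)$, $f=n-2$ and $g=n$. Then $\Wr(F)=\tau_{n-1}'$, $\Wr(F,f)=-\tau_n$ and $\Wr(F,f,g)=-\tau_{n+1}$. Hence $\Wr(\tau_n,Y)=\tau_{n-1}'\tau_{n+1}$, which is also true for $n=1$. Therefore
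$$
\Wr(\tau_n,\partial_t\tau_n)=\tau_{n-1}\tau_{n+1}'-\tau_{n-1}'\tau_{n+1}.
$$
Now $\tau_n=\pm W_n^\varepsilon$, and the signs for $n-1$ and $n+1$ are opposite. Taking $\varepsilon=n$ we obtain \eqref{toda1}, and taking $\varepsilon=n-1$ we obtain \eqref{toda2}.
\end{proof}

Replacing every $h_j$ by $h_j+\frac12$ in \eqref{CB}, we see that
\begin{equation}\label{shift}
W_n^{\varepsilon+1}(y)=e^{-nt/4+iny/2}\,W_n^\varepsilon(y+it).
\end{equation}
From \eqref{CB} and two applications of \eqref{shift} we have $B_n(0)>0$, $B_n(-y)=B_n(y)$, and
\begin{equation}\label{period}
B_n(y+2\pi)=(-1)^nB_n(y),\qquad B_n(y+2it)=e^{nt-iny}B_n(y).
\end{equation}
Note that $A_1=\theta_0$ and $B_1=\theta_1$. Put $\vartheta(y)=\theta_1(y-\pi)$ and $\varphi(y)=\theta_0(y-\pi)$. With $q=e^{-t}$, Jacobi's product formulas \cite[Chapter XXI]{WW} are
\begin{align}
\vartheta(y)&=2q^{1/4}\sin\frac y2\,\prod_{m=1}^\infty(1-q^{2m})(1-2q^{2m}\cos y+q^{4m}),\label{triple1}\\
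\varphi(y)&=\prod_{m=1}^\infty(1-q^{2m})(1-q^{2m-1}e^{iy})(1-q^{2m-1}e^{-iy}).\label{triple2}
\end{align}

\begin{prop}\label{prop-zeros}
The function $B_n$ has exactly $n$ zeros $a_1<\cdots<a_n$ in $(0,2\pi)$. They are simple, and every complex zero is congruent to one of them modulo $2\pi\mathbb{Z}+2it\mathbb{Z}$. Moreover
\begin{equation}\label{finite-prod}
B_n(y)=C_1\prod_{j=1}^n\vartheta(y-a_j),\qquad A_n(y)=C_2\prod_{j=1}^n\varphi(y-a_j),
\end{equation}
where $C_1,C_2\neq0$ depend only on $n$ and $t$.
\end{prop}

\begin{proof}
By \eqref{period} and the argument principle, $B_n$ has exactly $n$ zeros modulo $2\pi\mathbb{Z}+2it\mathbb{Z}$, counted with multiplicity. At a real zero, \eqref{toda1} and \eqref{A-H} give $(B_n')^2>0$. Thus the real zeros are simple for every $t>0$. By the implicit function theorem and the compactness of $\mathbb{R}/2\pi\mathbb{Z}$, their number modulo $2\pi$ does not depend on $t$.

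In the sum \eqref{CB} for $B_n$, the minimum of $|h|^2$ is attained exactly at $h=\rho\pm(\frac12,\ldots,\frac12)$. Hence a suitable positive multiple of $B_n(y)$ tends to $\cos(ny/2)$, uniformly on $\mathbb{R}$, as $t\to\infty$. So $B_n$ changes sign at least $n$ times in $(0,2\pi)$ for large $t$. This proves the assertions on the zeros.

The set $\{a_j\}$ is stable under $a\mapsto2\pi-a$, so $\sum_ja_j=n\pi$. It follows from the case $n=1$ of \eqref{period} that $\prod_j\vartheta(y-a_j)$ satisfies the same relations \eqref{period} as $B_n$. The quotient of these two functions is entire and doubly periodic, hence constant. The formula for $A_n$ then follows from \eqref{shift}, used for $n$ and for $1$.
\end{proof}

We also need an infinite product which is adapted to the imaginary period. Fix $c\in\{0,\pi\}$. Let $e_n=1$ if $c=\pi$ and $n$ is odd, and $e_n=0$ otherwise. Put
$$
z_{n,j}=z^c_{n,j}(t)=\cosh\frac{\pi s^c_{n,j}(t)}{t},\qquad
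\Phi_n(z)=\prod_{j=1}^\infty\Bigl(1-\frac{z}{z_{n,j}}\Bigr),
$$
and $\Phi_0=1$. Since $s^c_{n,j+n}=s^c_{n,j}+2\pi$, the numbers $z_{n,j}>1$ grow exponentially with $j$, and the product converges.

\begin{prop}\label{prop-prod}
With $z=\cosh(\pi s/t)$ we have
\begin{align}
B_n(c+s)&=C_3\,e^{-ns^2/4t}\Bigl(\sinh\frac{\pi s}{2t}\Bigr)^{e_n}\Phi_n(z),\label{prodB}\\
A_n(c+s)&=C_4\,e^{-ns^2/4t}\Bigl(\cosh\frac{\pi s}{2t}\Bigr)^{e_n}\Phi_n(-z),\label{prodA}
\end{align}
where $C_3,C_4\neq0$ do not depend on $s$.
\end{prop}

\begin{proof}
Let $G(s)=e^{ns^2/4t}B_n(c+s)$. The evenness of $B_n$ and \eqref{period} give
$$
G(-s)=G(s+2it)=(-1)^{e_n}G(s).
$$
Hence $G(s)/(\sinh(\pi s/2t))^{e_n}$ is entire, even and $2it$-periodic, and so it is an entire function of $z$. It does not vanish at $s=0$, because it is even and the zeros of $G$ are simple. By Proposition \ref{prop-zeros}, its zeros in the $z$-plane are therefore exactly the $z_{n,j}$, and they are simple. As $B_n$ is bounded on the strip $|\mathrm{Im}\,y|\leq t$, this function is $O(\exp(C\log^2|z|))$ as $|z|\to\infty$, for some $C>0$. Thus it has order zero, and Hadamard's theorem gives \eqref{prodB}.

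By \eqref{shift} we have $A_n(c+s)=e^{inc/2}e^{-ns^2/4t}G(s+it)$, which gives \eqref{prodA}.
\end{proof}

\section{The monotonicity on the centre}\label{sec4}

In this section we assume Theorems \ref{thm-crit} and \ref{thm-zeros}. Our task is to determine the sign of the right-hand side of \eqref{toda2}.

\begin{prop}\label{prop-centre}
For $n\in\mathbb{N}$, $t>0$ and $0<y<\pi$, we have $\partial_y\,p_n(e^{iy}I)>0$.
\end{prop}

\begin{proof}
Let $r=\lfloor(n-1)/2\rfloor$. By Proposition \ref{prop-zeros} and the symmetry $y\mapsto2\pi-y$, the function $B_{n+1}$ has $r+1$ zeros $a_1<\cdots<a_{r+1}$ in $(0,\pi)$, and $B_{n-1}$ has $r$ zeros $b_1<\cdots<b_r$ there. Both functions vanish at $\pi$ if $n$ is even, and neither does if $n$ is odd. When $r\geq1$, apply Theorem \ref{thm-zeros} with $l=2$ and $T=t$. The case $c=0$ gives $a_j<b_j$ for $1\leq j\leq r$. The case $c=\pi$ gives $\pi-a_{r+2-k}<\pi-b_{r+1-k}$ for $1\leq k\leq r$. Together,
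\begin{equation}\label{interlace}
0<a_1<b_1<a_2<\cdots<b_r<a_{r+1}<\pi.
\end{equation}

Put $S(y)=\vartheta(y)^2$ and $C(y)=\vartheta(\pi-y)^2$. By \eqref{triple1} we have $S'>0>C'$ on $(0,\pi)$. Hence $\xi=S/C$ is positive and strictly increasing there. The addition formula \cite[Chapter XXI]{WW}
$$
\vartheta(\pi)^2\,\vartheta(y+a)\vartheta(y-a)=S(y)C(a)-C(y)S(a)
$$
shows that a pair of zeros $a$, $2\pi-a$ contributes to \eqref{finite-prod} a constant multiple of $C(y)(\xi(a)-\xi(y))$. Writing $\alpha_j=\xi(a_j)$ and $\beta_j=\xi(b_j)$, we obtain
$$
\frac{B_{n+1}(y)}{B_{n-1}(y)}=\kappa\,C(y)R(\xi(y)),\qquad
R(X)=\frac{\prod_{j=1}^{r+1}(\alpha_j-X)}{\prod_{j=1}^{r}(\beta_j-X)}.
$$
Setting $y=0$ we see that the constant $\kappa$ is positive.

The rational function $R(X)/X$ tends to $-1$ at infinity. By \eqref{interlace}, its residues $\gamma_0,\gamma_1,\ldots,\gamma_r$ at the poles $0,\beta_1,\ldots,\beta_r$ are all positive. Its partial fraction expansion gives
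$$
\frac{1}{\kappa}\,\frac{B_{n+1}}{B_{n-1}}=-S+\gamma_0C+\sum_{j=1}^r\gamma_j\Bigl(\frac1C-\frac{\beta_j}{S}\Bigr)^{-1}.
$$
Every term on the right has negative derivative on $(0,\pi)\setminus\{b_1,\ldots,b_r\}$. Hence $B_{n+1}B_{n-1}'-B_{n+1}'B_{n-1}>0$ on this set. At $b_j$ the same expression equals $B_{n+1}(b_j)B_{n-1}'(b_j)\neq0$, so by continuity it is positive there too. The assertion now follows from \eqref{A-H} and \eqref{toda2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $t$, and let $g$ be any point at which $p_n$ attains its minimum or its maximum on $U(n)$. Suppose that $g$ is not scalar. Then its eigenangles can be written as $(\bx,a,b)$ with $e^{ia}\neq e^{ib}$, and $\partial_ap_n(\bx,a,b)=0$. By Theorem \ref{thm-crit}, one of $p_n(\bx,a,a)$ and $p_n(\bx,b,b)$ is larger than $p_n(g)$ and the other is smaller, which is impossible. Hence $g=e^{iy}I$ for some $y$.

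The function $y\mapsto p_n(e^{iy}I)$ is even and $2\pi$-periodic, and by Proposition \ref{prop-centre} it is strictly increasing on $[0,\pi]$. Therefore $I$ is the only point of minimum and $-I$ is the only point of maximum. This is \eqref{main}.
\end{proof}

\section{Winding numbers}\label{sec5}

Consider the Brownian loop of duration $t$ in $U(n)$, based at $I$, that is, the bridge associated with the kernel \eqref{def-H}. Let $\mathcal{W}_{n,t}$ be the winding number of its determinant around $0$. This is the total winding number of $n$ non-intersecting Brownian bridges on a circle, whose limit laws as $n\to\infty$ were found by Liechty and Wang \cite{LW}. The following statement holds for each $n$.

\begin{theorem}
The variable $\mathcal{W}_{n,t}$ has the law of $\sum_{j\geq1}X_j$, where the $X_j$ are independent, take values in $\{-1,0,1\}$, and
$$
\mathbb{P}(X_j=1)=\mathbb{P}(X_j=-1)=\frac{1}{2(1+z^0_{n,j}(t))}.
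$$
For every convex function $f:\mathbb{R}\to[0,\infty)$, the expectation $\mathbb{E}f(\mathcal{W}_{n,t})$ is non-decreasing in $n$ and in $t$.
\end{theorem}

\begin{proof}
The universal covering of $U(n)$ is the Riemannian product $SU(n)\times\mathbb{R}$, with the metric $n\,ds^2$ on $\mathbb{R}$ and the projection $(g,s)\mapsto e^{is}g$. A loop has winding number $k$ exactly when its lift ends at $(e^{-2\pi ik/n}I,2\pi k/n)$. Let $\eta_k$ be the value of the heat kernel of $SU(n)$ at $e^{-2\pi ik/n}I$. Then $\mathbb{P}(\mathcal{W}_{n,t}=k)$ is proportional to $\eta_ke^{-\pi^2k^2/nt}$, while $H_n(e^{iy}I;t)$ is proportional to $\sum_{k\in\mathbb{Z}}\eta_ke^{-n(y+2\pi k/n)^2/4t}$. By \eqref{A-H} and \eqref{prodA} with $c=0$,
$$
\mathbb{E}\exp\Bigl(-\frac{\pi y}{t}\mathcal{W}_{n,t}\Bigr)=e^{ny^2/4t}\frac{A_n(y)}{A_n(0)}=\prod_{j=1}^\infty\frac{z^0_{n,j}+\cosh(\pi y/t)}{z^0_{n,j}+1}.
$$
This proves the first assertion.

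By Theorem \ref{thm-zeros}, $\mathbb{P}(X_j=1)$ increases with $n$ and with $t$. Since $f(x+1)+f(x-1)\geq2f(x)$, changing one summand at a time shows that $\mathbb{E}f(X_1+\cdots+X_J)$ is non-decreasing in $n$ and $t$. As $J\to\infty$ this quantity tends to $\mathbb{E}f(\mathcal{W}_{n,t})$, by Jensen's inequality and Fatou's lemma.
\end{proof}

\begin{remark}
The reality of the zeros of such a generating function is in line with the theory of total positivity on a cylinder (Lam and Pylyavskyy \cite{LP}). It is the monotonicity that requires Theorem \ref{thm-zeros}.
\end{remark}

\section{Examples}\label{sec6}

\begin{example}
Let $n=1$. Then $s^0_{1,j}=(2j-1)\pi$, and \eqref{prodA} is Jacobi's product formula combined with the imaginary transformation. The first inequality in \eqref{main} is the case of the circle in \cite{RSD}.
\end{example}

For $n\geq2$ the smallest positive value of $c_\lambda$ is $n$. It is attained by the standard representation, the determinant, and their duals. Hence, as $t\to\infty$,
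\begin{equation}\label{large-t}
p_n(\bx)=-2ne^{-nt}\Bigl(n\sum_{j=1}^n\cos x_j+\cos(x_1+\cdots+x_n)+o(1)\Bigr).
\end{equation}

\begin{example}
Let $n=2$ and $(a,b)=(0,\pi)$. This is a critical point of $p_2$, by the symmetry $\bx\mapsto-\bx$. By \eqref{large-t}, the values of $e^{2t}p_2$ at $(0,0)$, $(0,\pi)$ and $(\pi,\pi)$ tend to $-20$, $4$ and $12$. So the left-hand side of \eqref{crit} is asymptotic to $-192e^{-4t}$. Since $K_2\sim e^{-t/2}$ and $K_4\sim12e^{-5t}$, the right-hand side has the same asymptotics.
\end{example}

\begin{example}
On the centre, the expansion \eqref{large-t} gives
$$
\lim_{t\to\infty}e^{nt}\,\partial_y\,p_n(e^{iy}I)=2n^2(n\sin y+\sin ny).
$$
Thus Proposition \ref{prop-centre} degenerates to the inequality $n\sin y+\sin ny\geq0$ on $[0,\pi]$. For even $n$ the left-hand side has a triple zero at $\pi$, so there is no room to spare.

Indeed the choice of the metric matters. If we lengthen the centre by any factor greater than $1$ and keep the metric of $SU(n)$, then the first eigenspace is spanned by $\det$ and $\det^{-1}$ alone. For even $n$ we have $\det(-I)=1$, and so the second inequality in \eqref{main} fails for such a metric when $t$ is large.
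\end{example}

\section{Proof of Theorem \ref{thm-crit}}\label{sec7}

Put $\theta=\theta_{n-1}$. Lemma \ref{lem-det} applies, with this same $\theta$, to each of the ranks $n-2$, $n$ and $n+2$. In the language of \cite{Ka}, the derivatives of $\theta$ thus span three nested Chebyshev spaces. We use the smallest one to eliminate $\bx$, and are left with a computation in dimension four.

\begin{lemma}\label{lem-u}
Fix $t>0$ and $\bx\in\mathbb{R}^{n-2}$. There are smooth real functions $u_0,\ldots,u_3$ on $\mathbb{R}$ such that, for $r\in\{2,4\}$ and $\by\in\mathbb{R}^r$,
\begin{equation}\label{u-det}
\det\bigl(u_{k-1}(y_j)\bigr)_{1\leq j,k\leq r}=\frac{K_{n-2+r}(\bx,\by)}{K_{n-2}(\bx)}\,\delta(\by).
\end{equation}
Moreover, writing $[j,k]=u_j(y_1)u_k(y_2)-u_k(y_1)u_j(y_2)$, we have
\begin{equation}\label{u-time}
[0,3]-[1,2]=[0,1]\;\partial_t\log K_n(\bx,y_1,y_2).
\end{equation}
\end{lemma}

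\begin{proof}
We may assume that all $x_j$ lie in $[0,2\pi)$. Let $m_j$ be the number of $k<j$ with $x_k=x_j$, and put $\ell_j(f)=f^{(m_j)}(x_j)$ for $1\leq j\leq n-2$. Let
$$
\omega(y)=\prod_{j=1}^{n-2}2\sin\frac{x_j-y}{2}.
$$
For $r\in\{0,2,4\}$ let $D_r(\by)$ be the determinant of size $n-2+r$ whose $k$th column has the entries
$$
\ell_1(\theta^{(k-1)}),\ \ldots,\ \ell_{n-2}(\theta^{(k-1)}),\ \theta^{(k-1)}(y_1),\ \ldots,\ \theta^{(k-1)}(y_r).
$$
(An empty determinant or product is $1$.) We claim that
\begin{equation}\label{confluent}
D_r(\by)=\gamma\,K_{n-2+r}(\bx,\by)\,\delta(\by)\prod_{j=1}^r\omega(y_j),
\end{equation}
where $\gamma\neq0$ depends on $\bx$ but not on $r$, $\by$ or $t$. To see this, apply $\partial=\prod_j\partial_{x_j}^{m_j}$ to Lemma \ref{lem-det} in rank $n-2+r$, noting that $\delta(\bx,\by)=\delta(\bx)\delta(\by)\prod_j\omega(y_j)$. At the given point, the factor $\delta(\bx)$ vanishes to order $\sum_jm_j$, which is the order of $\partial$. Hence all the derivatives must fall on this factor. Its lowest homogeneous part is a non-zero multiple of a product of Vandermonde determinants, one for each group of equal $x_j$. So $\gamma=\partial\delta(\bx)\neq0$, and \eqref{confluent} follows.

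In particular $D_0=\gamma K_{n-2}(\bx)\neq0$. Therefore, for $0\leq k\leq3$, there is a unique function
$$
f_k\in\theta^{(n-2+k)}+\sum_{m=0}^{n-3}\mathbb{R}\,\theta^{(m)}
$$
which is annihilated by all the $\ell_j$. Since $f_k(y+2\pi)=\pm f_k(y)$, the quotient $u_k=f_k/\omega$ is smooth on $\mathbb{R}$. Column operations give $D_r(\by)=D_0\det(f_{k-1}(y_j))$. Combining this with \eqref{confluent} and cancelling the factors $\omega(y_j)$, which is allowed by continuity, we obtain \eqref{u-det}.

Next we differentiate $D_2$, in its original form, with respect to $t$. The heat equation replaces the column of $\theta^{(m)}$ by that of $\theta^{(m+2)}$. This produces two equal columns unless $m=n-2$ or $m=n-1$. Applying the same column operations to the two remaining determinants, we get
$$
\partial_tD_2(y_1,y_2)=D_0\,\omega(y_1)\omega(y_2)\bigl([2,1]+[0,3]\bigr).
$$
On the other hand, $\partial_tD_2=D_2\,\partial_t\log K_n$ by \eqref{confluent}, and $D_2=D_0\,\omega(y_1)\omega(y_2)[0,1]$. This proves \eqref{u-time}.
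\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
Let $\mu=\partial_t\log K_n(\bx,a,b)$, and define an alternating form on $\mathbb{R}^4$ by
$$
\Omega(v,w)=(v_0w_3-v_3w_0)-(v_1w_2-v_2w_1)-\mu(v_0w_1-v_1w_0).
$$
Its Pfaffian is $-1$, whatever the value of $\mu$. Hence any four vectors $v^1,\ldots,v^4$ satisfy
\begin{multline}\label{pf}
\Omega(v^1,v^2)\Omega(v^3,v^4)-\Omega(v^1,v^3)\Omega(v^2,v^4)+\Omega(v^1,v^4)\Omega(v^2,v^3)\\
=-\det(v^1,v^2,v^3,v^4).
\end{multline}
Let $u=(u_0,\ldots,u_3)$. Since $\partial_t\log K_n=p_n-|\rho|^2$, Lemma \ref{lem-u} gives
\begin{equation}\label{Omega}
\Omega(u(y_1),u(y_2))=\bigl(p_n(\bx,y_1,y_2)-p_n(\bx,a,b)\bigr)\frac{K_n(\bx,y_1,y_2)}{K_{n-2}(\bx)}\cdot2\sin\frac{y_1-y_2}{2}.
\end{equation}

Take $(v^1,v^2,v^3,v^4)=(u(a),u'(a),u(b),u'(b))$. At $(y_1,y_2)=(a,b)$, the first factor on the right-hand side of \eqref{Omega} vanishes, and by the assumption so does its derivative in $y_1$. Hence $\Omega(v^1,v^3)=\Omega(v^2,v^3)=0$, and only the first product survives on the left-hand side of \eqref{pf}. Differentiating \eqref{Omega} in $y_2$ at $y_1=y_2=y$, we find that
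$$
\Omega(u(y),u'(y))=-\bigl(p_n(\bx,y,y)-p_n(\bx,a,b)\bigr)\frac{K_n(\bx,y,y)}{K_{n-2}(\bx)}.
$$
Finally, applying $\partial_{y_2}\partial_{y_4}$ to \eqref{u-det} at $\by=(a,a,b,b)$, we obtain
$$
\det(v^1,v^2,v^3,v^4)=16\sin^4\Bigl(\frac{a-b}{2}\Bigr)\frac{K_{n+2}(\bx,a,a,b,b)}{K_{n-2}(\bx)}.
$$
Inserting these values in \eqref{pf} gives \eqref{crit}.
\end{proof}

\section{Proof of Theorem \ref{thm-zeros}}\label{sec8}

We fix $c\in\{0,\pi\}$ and omit it from the notation. The proof needs a system of equations for the zeros, and information on their position as $n\to\infty$.

It is an idea going back to Stieltjes that a Wronskian relation imposes equilibrium equations on zeros. See Mukhin and Varchenko \cite{MV}, and Thompson and Varchenko \cite{TV} for theta-functions. What matters in our case is that, in the variables $z_{n,j}$, the equations do not contain $t$, and their coefficients depend at most on the parity of $n$. Put
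$$
\psi_n(z)=\Bigl(\frac12+e_n\Bigr)\frac{z}{z-1}+\Bigl(\frac12-e_{n+1}\Bigr)\frac{z}{z+1}\qquad(z>1).
$$
This function is decreasing, because $\psi_n'(z)\leq-\frac12(z-1)^{-2}+\frac12(z+1)^{-2}<0$.

\begin{lemma}\label{lem-bethe}
For all $n,j\in\mathbb{N}$ and $t>0$ we have
\begin{equation}\label{bethe}
\psi_n(z_{n,j})+\sum_{k\neq j}\frac{2}{1-z_{n,k}/z_{n,j}}
-\sum_{m=n\pm1}\ \sum_{k=1}^\infty\frac{1}{1+z_{m,k}/z_{n,j}}=0,
\end{equation}
where the sum over $k$ is empty when $m=0$.
\end{lemma}

\begin{proof}
The derivative of $(B_n')^2-B_nB_n''$ is $B_n'B_n''-B_nB_n'''$. Hence, at a real zero of $B_n$, formula \eqref{toda1} gives
\begin{equation}\label{logder}
\frac{B_n''}{B_n'}=\frac{A_{n+1}'}{A_{n+1}}+\frac{A_{n-1}'}{A_{n-1}}.
\end{equation}
We evaluate both sides at $c+s$ with $s=s_{n,j}$, using Proposition \ref{prop-prod}. For $z=\cosh(\pi s/t)$ we have
$$
\sinh^2\frac{\pi s}{2t}=\frac{z-1}{2},\qquad \cosh^2\frac{\pi s}{2t}=\frac{z+1}{2},\qquad \frac{z''}{(z')^2}=\frac{z}{z^2-1}.
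$$
So the left-hand side of \eqref{logder} is
$$
-\frac{ns}{t}+z'\Bigl(\frac{e_n}{z-1}+\frac{z}{z^2-1}+\sum_{k\neq j}\frac{2}{z-z_{n,k}}\Bigr),
$$
with $z=z_{n,j}$. Since $e_{n-1}=e_{n+1}$, the right-hand side is
$$
-\frac{(n+1)s}{2t}-\frac{(n-1)s}{2t}+z'\Bigl(\frac{e_{n+1}}{z+1}+\sum_{m=n\pm1}\ \sum_{k=1}^\infty\frac{1}{z+z_{m,k}}\Bigr).
$$
The terms linear in $s$ cancel. Multiplying the rest by $z/z'$, we obtain \eqref{bethe}.
\end{proof}

\begin{lemma}\label{lem-equi}
For fixed $t>0$, the quantity $\sup_{j\in\mathbb{N}}|s_{n,j}(t)-2\pi j/n|$ is finite for each $n$, and tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The finiteness follows from $s_{n,j+n}=s_{n,j}+2\pi$.

We first show that $H_n(g;t)\to1$ uniformly in $g$ as $n\to\infty$. Much finer estimates of this kind occur in the study of the cut-off phenomenon \cite{Me}, but a crude one suffices here. For $\lambda\in P_+$ and $1\leq k\leq n-1$ put $\nu_k=\lambda_k-\lambda_{k+1}$ and $k^*=\min(k,n-k)$. The representation with highest weight $\lambda$ occurs in $\det^{\lambda_n}\otimes\bigotimes_k(\Lambda^k\mathbb{C}^n)^{\otimes\nu_k}$, so $d_\lambda\leq\prod_k\binom nk^{\nu_k}\leq n^{\sum k^*\nu_k}$. Also
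$$
c_\lambda=|\lambda|^2+\sum_kk(n-k)\nu_k\geq\lambda_n^2+\frac n2\sum_kk^*\nu_k.
$$
Let $r_n=n^2e^{-nt/2}$, and let $n$ be so large that $r_n<1$. Separating the weights with all $\nu_k=0$ from the others, we get
$$
|H_n(g;t)-1|\leq\sum_{\lambda\neq0}d_\lambda^2e^{-tc_\lambda}\leq\sum_{m\neq0}e^{-ntm^2}+\theta_0(0)\Bigl(\prod_{k=1}^\infty(1-r_n^k)^{-2}-1\Bigr),
$$
and the right-hand side tends to $0$.

Now let $a_1,\ldots,a_n$ be as in Proposition \ref{prop-zeros}. By \eqref{A-H}, \eqref{triple2} and \eqref{finite-prod},
$$
\log H_n(e^{iy}I;t)=\text{const}-\sum_{k=1}^\infty\frac{1}{k\sinh kt}\sum_{j=1}^n\cos k(y-a_j).
$$
The Fourier coefficients of the left-hand side tend to $0$. Hence $\sum_je^{ika_j}\to0$ as $n\to\infty$, for each fixed $k\neq0$. By Weyl's criterion the zeros become equidistributed modulo $2\pi$. Thus the number of zeros of $B_n$ in $(c,c+s]$ is $ns/2\pi+o(n)$, uniformly for $0\leq s\leq2\pi$, and by periodicity uniformly for all $s\geq0$. Taking $s=s_{n,j}$ proves the lemma.
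\end{proof}

We now compare two solutions of \eqref{bethe} at a place where their ratio is largest, in the manner of the sliding method for elliptic equations \cite{BN}.

\begin{proof}[Proof of Theorem \ref{thm-zeros}]
Write $z_{n,j}=z_{n,j}(t)$ and $w_{n,j}=z_{n+l,j}(T)$. We have to show that $Q_{n,j}=w_{n,j}/z_{n,j}<1$ for all $n,j\in\mathbb{N}$.

We have $Q_{n,j}=\cosh\alpha/\cosh\beta$, where $\alpha=\pi s_{n+l,j}(T)/T$ and $\beta=\pi s_{n,j}(t)/t$. By Lemma \ref{lem-equi},
$$
\alpha-\beta\leq-2\pi^2j\Bigl(\frac{1}{nt}-\frac{1}{(n+l)T}\Bigr)+\epsilon_n,
$$
where $\epsilon_n$ does not depend on $j$ and tends to $0$ as $n\to\infty$. The expression in parentheses is positive by the assumption. Since $\cosh\alpha/\cosh\beta$ is bounded both by $2e^{\alpha-\beta}$ and by $\max(1,e^{\alpha-\beta})$, we obtain
\begin{equation}\label{infinity}
\lim_{j\to\infty}Q_{n,j}=0\quad\text{for each }n,\qquad \limsup_{n\to\infty}\ \sup_{j}Q_{n,j}\leq1.
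\end{equation}

Suppose that some $Q_{m,k}$ is at least $1$. Then the supremum of all the $Q_{m,k}$ is attained. This is clear if the supremum equals $1$, and otherwise it follows from \eqref{infinity}. Let it be attained at $(n,j)$. Then $w_{n,j}\geq z_{n,j}$, and
\begin{equation}\label{ratios}
\frac{w_{m,k}}{w_{n,j}}\leq\frac{z_{m,k}}{z_{n,j}}\qquad(m,k\in\mathbb{N}).
\end{equation}
By \eqref{infinity}, the inequality \eqref{ratios} is strict for $m=n$ and all large $k$.

The parity assumption on $l$ gives $\psi_{n+l}=\psi_n$. Hence Lemma \ref{lem-bethe}, applied to $n+l$ and $T$, reads
\begin{equation}\label{bethe-w}
\psi_n(w_{n,j})+\sum_{k\neq j}\frac{2}{1-w_{n,k}/w_{n,j}}
-\sum_{m=n\pm1}\ \sum_{k=1}^\infty\frac{1}{1+w_{m,k}/w_{n,j}}=0,
\end{equation}
where the sum over $k$ is empty when $m+l=0$. We compare \eqref{bethe-w} with \eqref{bethe} term by term.

First, $\psi_n(w_{n,j})\leq\psi_n(z_{n,j})$, because $\psi_n$ is decreasing.

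Secondly, the ratios $w_{n,k}/w_{n,j}$ and $z_{n,k}/z_{n,j}$ are both less than $1$ if $k<j$, and both greater than $1$ if $k>j$. The function $1/(1-x)$ is strictly increasing on each side of $1$. So by \eqref{ratios} each term of the first sum in \eqref{bethe-w} is at most the corresponding term in \eqref{bethe}, with strict inequality for large $k$.

Thirdly, \eqref{ratios} shows that the double sum in \eqref{bethe-w} is at least the one in \eqref{bethe}. This remains true for $n=1$, since the terms with $m=0$ are absent from \eqref{bethe}, and are absent or positive in \eqref{bethe-w}.

All the series converge absolutely. It follows that the left-hand side of \eqref{bethe-w} is strictly smaller than that of \eqref{bethe}. But both are equal to $0$. This contradiction shows that $Q_{n,j}<1$ for all $n$ and $j$, which proves Theorem \ref{thm-zeros}.
\end{proof}

\end{document}
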